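# An elementary proof of the arithmetic rank formula for generic Pfaffian residual intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batavia, Pandey and Walther computed the arithmetic rank of the generic residual intersections of an ideal of submaximal Pfaffians, and their cohomological dimension in characteristic zero. We give a short, self-contained proof of their theorem. It uses no straightening laws, no residual intersection theory and no étale cohomology. The upper bound is linear algebra. The lower bound, in every characteristic, follows from Cayley's Ω-process and Legendre's formula for the power of a prime dividing a factorial.

## 1. Introduction

The *arithmetic rank* $\operatorname{ara}\mathfrak a$ of an ideal $\mathfrak a$ in a Noetherian ring $S$ is the least number of elements that generate $\mathfrak a$ up to radical. Its *cohomological dimension* $\operatorname{lcd}\mathfrak a$ is the largest $i$ with $H^i_{\mathfrak a}(S)\ne0$. The Čech complex shows that $\operatorname{lcd}\mathfrak a\le\operatorname{ara}\mathfrak a$.

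Fix $n,s\ge1$. Let $X$ be a generic alternating $n\times n$ matrix, let $Y$ be a generic $n\times s$ matrix, and put $R=\mathbb Z[X,Y]$. For $I\subseteq\{1,\dots,s\}$, let $Y_I$ consist of the columns of $Y$ indexed by $I$, and set

$$
M_I=\begin{pmatrix}X&Y_I\\-Y_I^{T}&0\end{pmatrix},\qquad [I]=\operatorname{Pf}M_I .
$$

Pfaffians of odd size are zero. Let $P=P(n,s)$ be the ideal generated by all the $[I]$. For odd $n\ge3$ and $s\ge 3$, it is the generic $s$-residual intersection of the ideal of submaximal Pfaffians of $X$ [KU].

With the convention $\binom a2=0$ for $a<2$, put

$$
d=\binom s2-\binom{s-n}2+1,\qquad w(I)=1+\sum_{i\in I}(i-1),\qquad g_j=\sum_{w(I)=j}[I]\quad(1\le j\le d).
$$

**Theorem.** *Let $K$ be a nonzero commutative Noetherian ring and let $S=K[X,Y]$. Then*

$$
\sqrt{PS}=\sqrt{(g_1,\dots,g_d)S}\qquad\text{and}\qquad\operatorname{ara}(PS)=d .
$$

*If $K$ has characteristic zero, then also $\operatorname{lcd}(PS)=d$.*

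### Previous work

For $K$ a field or $\mathbb Z$, with $n\ge2$ and $s\ge3$, this is the main theorem of Batavia, Pandey and Walther [BPW, Theorem A]. The $g_j$ are their generators, up to signs of terms and reindexing. The further results of [BPW], on $D$-modules and specializations, are not treated here.

Their proof is the only one I know of. It has three parts.

1. The Pfaffians are shown to generate a symmetric algebra with straightening law.
2. The ideal $P\cap(X)$ is determined up to radical, using primeness results from residual intersection theory.
3. Mayer–Vietoris sequences, in local cohomology and in étale cohomology, reduce the lower bound to the computations of Bruns and Schwänzl for maximal minors [BS].

The cases $n=2$, $n=3$, $s>n$ and $s\le n$ are handled separately, with $n=3$ taken from [BMMP].

Étale cohomology enters because $\operatorname{lcd}(PS)=s$ over a field of characteristic $p$, so local cohomology gives too weak a bound. It is used for the same reason in the related papers [BS, JPSW, BMM].

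### What is new

The contribution of this note is the proof; the slightly wider statement comes at no cost. The $[I]$ are invariants of $\mathrm{SL}_n$. We use this to study the single relation

$$
(g_1\cdots g_d)^{t-1}\in(g_1^t,\dots,g_d^t).\tag{$*_t$}
$$

In characteristic zero, a Reynolds operator shows that $(*_t)$ never holds. This is the standard argument for nullcones, which goes back to Hochster; see [JPSW, Theorem 1.1]. The new observation is that the same operator also settles characteristic $p$, by comparing two growth rates.

* The Reynolds operator has small denominators. As a result, $(*_t)$ can hold modulo $p^m$ only if $m=O(\log t)$.
* If $d-1$ equations sufficed in characteristic $p$, then $(*_t)$ would hold modulo $p^m$ with $t$ linear in $m$.

Besides textbook facts about Pfaffians, field extensions and the Čech complex, we use three classical results.

* **(F1) Cayley's identity** [CSS, Theorem 2.1]. Let $Z=(z_{ij})$ be a generic $n\times n$ matrix, $\Delta=\det Z$ and $\Omega=\det(\partial/\partial z_{ij})$. Then $\Omega\Delta^e=e(e+1)\cdots(e+n-1)\Delta^{e-1}$ for $e\ge1$.
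* **(F2)** [SP, Tag 00PH]. Let $A$ be a Noetherian local domain that is not a field, and let $L$ be a finitely generated extension of its fraction field. Then $A$ is dominated by a discrete valuation ring with fraction field $L$.
* **(F3) Witt vectors** [Se, Chapter II, §5]. For each perfect field $k$ of characteristic $p$, there is a discrete valuation ring $W$ of characteristic zero with $W/pW=k$.

## 2. The upper bound

**Lemma 1.** *Specialize $X$ and $Y$ to matrices over a field $k$. The following are equivalent:*

* *(a) the matrix $(X\mid Y)$ has rank less than $n$;*
* *(b) all the $[I]$ vanish;*
* *(c) $g_1,\dots,g_d$ vanish.*

*Proof.* Suppose $[I]\neq0$, so that $M_I$ is invertible. Its first $n$ rows show that $(X\mid Y_I)$ has rank $n$. Its remaining rows show that $|I|\le n$, so

$$
w(I)\le 1+\sum_{i=1}^{\min(n,s)}(s-i)=d.
$$

Also $|I|\equiv n \pmod 2$. The rank statement gives (a)⇒(b), and (b)⇒(c) is trivial.

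Now suppose $(X\mid Y)$ has rank $n$. Then the columns $y_1,\dots,y_s$ of $Y$ span $Q=k^n/\operatorname{im}X$. Choose a basis greedily: let $J=\{j_1<\dots<j_r\}$ be the set of $j$ such that $y_j$ is not in the span of $y_1,\dots,y_{j-1}$ in $Q$.

We claim that $M_J$ is invertible. Suppose $Xa+Y_Jb=0$ and $Y_J^Ta=0$. Passing to $Q$ gives $b=0$. Then $a^T(X\mid Y_J)=0$, so $a=0$. Hence $[J]\ne0$.

Let $I$ be any set with $[I]\ne0$. The columns of $Y_I$ span $Q$, so $I$ contains the indices $i_1<\dots<i_r$ of a basis of $Q$. We have $i_l\ge j_l$ for each $l$, because $y_1,\dots,y_{j_l-1}$ span only an $(l-1)$-dimensional subspace of $Q$. Therefore $w(I)\ge w(J)$. Equality forces $J\subseteq I\subseteq J\cup\{1\}$, and then $I=J$ by parity.

So $g_{w(J)}=[J]\ne0$, which proves (c)⇒(a). ∎

Applying Lemma 1 to the residue field of every prime of $S$ gives

$$
\sqrt{PS}=\sqrt{(g_1,\dots,g_d)S},\qquad\text{and hence}\qquad \operatorname{lcd}(PS)\le\operatorname{ara}(PS)\le d. \tag{1}
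$$

## 3. Invariants

Grade $R$ by $\deg x_{ij}=2$ and $\deg y_{ij}=1$. For $h\in R$, put

$$
h^Z=h(ZXZ^T,ZY)\in R[Z].
$$

If $h$ is homogeneous, then $h^Z$ is a form of degree $\deg h$ in $Z$.

Call $h\in R$ an *invariant* if $h^Z=\Delta^eh$ for some $e\ge0$. The rule $\operatorname{Pf}(UMU^T)=\det U\cdot\operatorname{Pf}M$ gives $[I]^Z=\Delta\cdot[I]$. Hence $g_j^Z=\Delta g_j$. Taking $Z$ scalar shows that the $[I]$ and the $g_j$ are homogeneous of degree $n$.

Put $B=\mathbb Z[g_1,\dots,g_d]\subseteq R$ and $L=\operatorname{Frac}R$. The next lemma is an instance of general theorems of Hilbert and Seshadri. We prove it directly, by a lattice modification in the style of Langton [La].

**Lemma 2.** *Every invariant is integral over $B$.*

*Proof.* Suppose $h^Z=\Delta^eh$ and $h$ is not integral over $B$. Then $1/h$ lies in a maximal ideal of $B[1/h]$. Applying (F2) to the localization at this ideal gives a discrete valuation ring $V$ with fraction field $L$ such that $B\subseteq V$ and $h\notin V$. Let $v$ be its valuation and $\pi$ a uniformizer.

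Consider the matrices $\gamma\in \mathrm{GL}_n(L)$ with $v(\det\gamma)\ge0$ for which $X'=\gamma X\gamma^T$ and $Y'=\gamma Y$ have entries in $V$. A large power of $\pi$ times the identity is one. Choose such a $\gamma$ with $v(\det\gamma)$ minimal.

Since $(\det\gamma)^eh=h(X',Y')\in V$ and $h\notin V$, we have $v(\det\gamma)>0$. Thus

$$
g_j(X',Y')=(\det\gamma)\,g_j\in\pi V\qquad\text{for all } j.
$$

By Lemma 1, the rows of $(X'\mid Y')$ are linearly dependent modulo $\pi$. After multiplying $\gamma$ on the left by an element of $\mathrm{GL}_n(V)$, we may assume that the last row of $(X'\mid Y')$ is divisible by $\pi$.

Since $X'$ is alternating, its last column is also divisible by $\pi$, and its $(n,n)$ entry is zero. So replacing $\gamma$ by $\operatorname{diag}(1,\dots,1,\pi^{-1})\gamma$ keeps all entries of $X'$ and $Y'$ in $V$. This lowers $v(\det\gamma)$ by one, contradicting minimality. ∎

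**Lemma 3.** *The elements $g_1,\dots,g_d$ are algebraically independent over $\mathbb Q$.*

*Proof.* By Lemma 2, it suffices to find $d$ algebraically independent elements in the field generated by the $[I]$.

Let $q$ be the largest integer with $q\le\min(n,s)$ and $q\equiv n\pmod 2$. Either $q=n$, or $s<n$ and $s-q\le1$. Hence

$$
d-1=\binom s2-\binom{s-q}2=\binom q2+q(s-q).
$$

Specialize

$$
X\mapsto\begin{pmatrix}(x_{ij})_{i,j\le q}&0\\0&\Theta\end{pmatrix},\qquad
Y\mapsto\begin{pmatrix}\mathrm{Id}_q&(y_{ij})_{i\le q<j}\\0&0\end{pmatrix},
$$

where $\Theta$ is the standard symplectic matrix of size $n-q$. Put $I_0=\{1,\dots,q\}$. Expanding the Pfaffians along the columns that are unit vectors gives

$$
\begin{aligned}
{}[I_0]&\mapsto\pm1,\\
[I_0\setminus\{i,j\}]&\mapsto\pm x_{ij}&&(i<j\le q),\\
[(I_0\setminus\{i\})\cup\{j\}]&\mapsto\pm y_{ij}&&(i\le q<j).
\end{aligned}
$$

So the corresponding $d-1$ ratios $[I]/[I_0]$ are algebraically independent. They are homogeneous of degree $0$, while $[I_0]$ has degree $n>0$. Hence $[I_0]$ is transcendental over the field they generate. ∎

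## 4. The Reynolds operator and its denominators

For forms $F=\sum F_\alpha Z^\alpha$ and $G=\sum G_\alpha Z^\alpha$ in $R[Z]$ of the same degree in $Z$, put

$$
\langle F,G\rangle=F(\partial/\partial Z)\,G=\sum_\alpha\alpha!\,F_\alpha G_\alpha\in R,\qquad\text{where }\ \alpha!=\prod_{i,j}\alpha_{ij}!\,.
$$

This pairing is symmetric and $R$-bilinear. Set

$$
b_e=\gcd\{\alpha!:|\alpha|=ne\},\qquad c_e=\prod_{i=0}^{n-1}\frac{(e+i)!}{i!}.
$$

In this notation, (F1) reads $\Omega(\Delta^{e+1}/c_{e+1})=\Delta^e/c_e$.

Define an additive map $\rho:R\to\mathbb Q[X,Y]$ by

$$
\rho(h)=\langle h^Z,\Delta^e\rangle/c_e=\Omega^e(h^Z)/c_e\qquad\text{for }h\in R_{ne},
$$

and by $\rho=0$ in degrees not divisible by $n$. This is the Ω-process of Cayley and Hilbert; see [St, §4.3]. Note that $\rho(1)=1$.

Write $v_p$ for the $p$-adic valuation. Implied constants below may depend on $n$, $s$ and $p$.

**Lemma 4.**

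* *(a) The map $\rho$ is $B$-linear.*
* *(b) If $h\in R_{ne}$, then $(c_e/b_e)\rho(h)$ lies in $R$ and is an invariant.*
* *(c) For each prime $p$, we have $v_p(c_e/b_e)=O(\log e)$ as $e\to\infty$.*

*Proof.* (a) For $h\in R_{ne}$, we have $(g_jh)^Z=g_j\Delta h^Z$. By (F1),

$$
\rho(g_jh)=g_j\frac{\langle \Delta h^Z,\Delta^{e+1}\rangle}{c_{e+1}}
=g_j\frac{\langle h^Z,\Omega\Delta^{e+1}\rangle}{c_{e+1}}=g_j\,\rho(h).
$$

(b) The element $c_e\rho(h)=\langle h^Z,\Delta^e\rangle$ lies in $b_eR$, by the formula for the pairing. For invariance, let $U$ be a second generic $n\times n$ matrix. The chain rule gives $\Omega\big(F(ZU)\big)=\det U\cdot(\Omega F)(ZU)$. Since $\Omega^e(h^Z)$ does not involve $Z$, it follows that

$$
\big(\Omega^e(h^Z)\big)^U=\Omega^e(h^{ZU})=(\det U)^e\,\Omega^e(h^Z).
$$

(c) Legendre's formula says that $v_p(a!)=(a-\sigma_p(a))/(p-1)$, where $\sigma_p(a)=O(\log(a+2))$ is the sum of the base $p$ digits of $a$. So $c_e$, and every $\alpha!$ with $|\alpha|=ne$, has valuation

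$$
\frac{ne}{p-1}+O(\log e),
$$

uniformly in $\alpha$. The same then holds for $b_e$, and the main terms cancel. ∎

We now combine $\rho$ with a field trace, as in Hochster's proof of the monomial conjecture in characteristic zero [Ho].

**Proposition 5.** *There are positive integers $N_1,N_2,\dots$, with $v_p(N_t)=O(\log t)$ for each prime $p$, that have the following property. If $K$ is any commutative ring and $(*_t)$ holds in $K[X,Y]$, then $N_t=0$ in $K$.*

*Proof.* Let $E$ be the algebraic closure of $\operatorname{Frac}B$ in $L$. Since $L$ is a finitely generated field, $E$ has finite degree $N$ over $\operatorname{Frac}B$. Let $\operatorname{Tr}:E\to\operatorname{Frac}B$ be the trace.

By Lemma 3, $B$ is a polynomial ring over $\mathbb Z$, so it is integrally closed. By Lemma 2, every invariant therefore lies in $E$ and has its trace in $B$. Lemma 4 now shows that

$$
\tau=\operatorname{Tr}\circ\rho:R\longrightarrow\mathbb Q[g_1,\dots,g_d]
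$$

is a $B$-linear map with $\tau(1)=N$ and $(c_e/b_e)\,\tau(R_{ne})\subseteq B$.

Given $t\ge1$, put $e=d(t-1)$. For $h\in R$, let $h_{ne}$ be its component of degree $ne$, and define

$$
\lambda(h)=\text{the coefficient of }(g_1\cdots g_d)^{t-1}\text{ in }(c_e/b_e)\,\tau(h_{ne})\in B.
$$

Then $\lambda:R\to\mathbb Z$ is additive. It vanishes on each $g_j^tR$, because $g_j$ is homogeneous and $\tau$ is $B$-linear. It sends $(g_1\cdots g_d)^{t-1}$ to

$$
N_t=Nc_e/b_e .
$$

Thus $N_t$ is a positive integer, and $v_p(N_t)=O(\log t)$ by Lemma 4(c).

Finally, extend $\lambda$ to a $K$-linear map $K[X,Y]=K\otimes_{\mathbb Z}R\to K$. Applying this map to $(*_t)$ gives $N_t=0$ in $K$. ∎

## 5. The lower bounds

The last lemma is a variant of a known determinant trick; compare [FH, §2].

**Lemma 6.** *Let $g_1,\dots,g_d,f_1,\dots,f_{d-1}$ be elements of a commutative ring, and let $u\ge1$. If*

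$$
(g_1^u,\dots,g_d^u)\subseteq(f_1,\dots,f_{d-1})\subseteq(g_1,\dots,g_d),
$$

*then $(*_{2u})$ holds.*

*Proof.* Put $h_j=g_j^u$, and regard $g=(g_j)$ and $h=(h_j)$ as column vectors. By hypothesis $h=Cg$, where $C$ is the product of a $d\times(d-1)$ matrix and a $(d-1)\times d$ matrix. Thus $\det C=0$. Also $h=Dg$, where $D=\operatorname{diag}(g_1^{u-1},\dots,g_d^{u-1})$.

Pass from $C$ to $D$ by replacing one row at a time. When row $i$ is replaced, the determinant changes by $\det T_i$. Here row $i$ of $T_i$ is row $i$ of $D-C$, and every other row is the corresponding row of $C$ or of $D$.

The vector $T_ig$ is $h$ with its $i$-th entry replaced by $0$. Multiplying by the adjugate of $T_i$ gives $g_i\det T_i\in(h_j:j\ne i)$. Therefore

$$
h_1\cdots h_d\,\det T_i\in(h_j^2:j\ne i).
$$

Summing over $i$ gives $h_1\cdots h_d\det D\in(h_1^2,\dots,h_d^2)$, which is $(*_{2u})$. ∎

*Proof of the Theorem.* By (1), only the lower bounds remain.

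**Characteristic zero.** The Čech complex on $g_1,\dots,g_d$ computes $H^\bullet_{PS}(S)$. If the class of $1/(g_1\cdots g_d)$ in $H^d_{PS}(S)$ were zero, clearing denominators would give $(*_t)$ for some $t$. Proposition 5 excludes this, since $N_t\neq0$ in $K$. Hence $\operatorname{lcd}(PS)=\operatorname{ara}(PS)=d$.

**Positive characteristic.** Arithmetic rank does not increase when an ideal is extended along a ring homomorphism. So we may assume that $K$ is an algebraically closed field of characteristic $p$. Choose $W$ as in (F3), with $W/pW=K$.

Suppose that $d-1$ elements generate $(g_1,\dots,g_d)S$ up to radical. After replacing them by powers, we may assume that they lie in this ideal. Lift them to

$$
f_1,\dots,f_{d-1}\in(g_1,\dots,g_d)\,W[X,Y].
$$

There is an $a\ge1$ with $g_j^a\in(f_1,\dots,f_{d-1},p)$ for all $j$. Taking $m$-th powers gives

$$
g_j^{am}\in(f_1,\dots,f_{d-1},p^m)\qquad\text{for all } m\ge1.
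$$

By Lemma 6, the relation $(*_{2am})$ holds in $(W/p^mW)[X,Y]$. By Proposition 5, $p^m$ divides $N_{2am}$. Therefore

$$
m\le v_p(N_{2am})=O(\log m),
$$

which is false for large $m$. Hence $\operatorname{ara}(PS)=d$. ∎

The comparison of linear pole orders with logarithmic denominators was suggested by the role it plays in Monsky–Washnitzer cohomology [MW]. Nothing from that theory is used.

**Remark.** Set $X=0$ throughout and take $s\ge n$. The nonzero $[I]$ are then the maximal minors of $Y$, up to sign, and exactly $n(s-n)+1$ of the $g_j$ are nonzero. The proof applies to these $g_j$, with only the $n(s-n)$ ratios that specialize to $\pm y_{ij}$ used in Lemma 3. It gives $\operatorname{ara}I_n(Y)=n(s-n)+1$ in every characteristic. So the argument also reproves, without étale cohomology, the Bruns–Schwänzl formula for maximal minors.
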